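# Smooth four-manifolds with fundamental group of order 64 that are homotopy equivalent but not simple homotopy equivalent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kasprowski and Nicholson constructed closed smooth 4-manifolds with finite fundamental group that are homotopy equivalent but not simple homotopy equivalent, even after stabilisation. Their smallest group has order roughly $10^{10^{42}}$. We give examples whose fundamental group has order 64. This is within a factor of two of the known lower bound. We also construct arbitrarily large families of such manifolds.

## 1. Introduction

Manifolds are closed, connected and oriented, but homotopy equivalences need not preserve orientation. Two 4-manifolds are *stably (simple) homotopy equivalent* if they become (simple) homotopy equivalent after connected sum with some numbers of copies of $S^2\times S^2$. We write $\mathbb F=\mathbb Z/2$. We denote the degree-two components of the surgery assembly map [HMTW] by
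$$\kappa^s\colon H_2(\pi;\mathbb F)\to L_0^s(\mathbb Z\pi),\qquad \kappa^h\colon H_2(\pi;\mathbb F)\to L_0^h(\mathbb Z\pi).$$

### Previous results

* Nagy, Nicholson and Powell [NNP] found topological 4-manifolds with infinite fundamental group that are homotopy equivalent but not simple homotopy equivalent.
* Kasprowski, Nicholson and Veselá [KNV, Theorem C] showed that a group $\pi$ with $\ker\kappa^s\ne\ker\kappa^h$ gives homotopy equivalent 4-manifolds that are not stably simple homotopy equivalent. They obtain smooth examples with group $\pi*\pi$ and topological examples with group $\pi$. They also showed that a finite fundamental group of a smooth example must have order divisible by 32 [KNV, Theorem 1.6].
* Hambleton and Ünlü [HU] found groups of order 128 with $\ker\kappa^s\neq\ker\kappa^h$.
* Kasprowski and Nicholson [KN] obtained the first smooth examples with finite fundamental group. Their smallest group has order $2^{135(2+63\cdot 2^{128})}\approx10^{10^{42}}$.

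### New results

Let
$$G=\langle a,b,c\mid bab^{-1}=a^5,\ \ cbc^{-1}=b^{-1},\ \ cac^{-1}=a^{-1}b^2,\ \ c^2=a^4\rangle .$$
This group has order 64.

**Theorem A.** *There are smooth 4-manifolds with fundamental group $G$ that are homotopy equivalent but not stably simple homotopy equivalent. The same holds for every finitely presented group that has $G$ as a retract.*

Thus every multiple of 64 is the order of the fundamental group of such a pair, and the least possible order is 32 or 64. We do not decide whether 32 occurs.

The algebraic input lowers the order 128 of [HU].

**Theorem B.** *We have $\kappa^h(G)=0$ and $\kappa^s(G)\neq0$. More precisely, let $\alpha\in H^1(G;\mathbb F)$ be dual to the generator $a$. Then $\alpha^2\ne0$, and $\alpha^2$ vanishes on $\ker\kappa^s(G)$.*

The smooth examples in [KNV] and [KN] are pairs. We obtain arbitrarily large families.

**Theorem C.** *For every $n=2^k$ with $k\geq1$, there are $n$ homotopy equivalent smooth 4-manifolds, no two of which are stably simple homotopy equivalent, whose fundamental group has order less than $2n^{14}$. There is also such a family whose fundamental group is a 2-group, of order $2^{k^2+14k+1}$.*

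There are two new ingredients. First, the classes of [HU] are detected in the $L$-theory of the 2-adic group ring, whereas $\kappa^s(G)$ vanishes there. We detect it by a secondary invariant on a relative $L$-group (Section 3). Second, [KN] controls the differentials of the James spectral sequence by passing to very large extensions. We control them by an identity in the representation ring (Section 4). The passage from these facts to manifolds follows [KNV] and [KN]. No computer calculation is used.

## 2. The group $G$

We first check the order. The element $c^2=a^4$ commutes with $a$, so $a=c^2ac^{-2}=b^{-2}ab^{-2}$. Hence
$$ca^2c^{-1}=a^{-1}b^2a^{-1}b^2=a^{-2}.$$
Since $c$ commutes with $a^4$, this gives $a^8=1$. Then $b^2$ commutes with $a$, and so $b^4=1$. Thus $|G|\le 64$.

Conversely, let $K=\langle a,b\mid a^8=b^4=1,\ bab^{-1}=a^5\rangle$, a group of order 32. The assignment $a\mapsto a^{-1}b^2$, $b\mapsto b^{-1}$ is an automorphism of $K$ of order two that fixes the central element $a^4$. The corresponding cyclic extension with $c^2=a^4$ therefore exists, and $|G|=64$.

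Put $N=\langle a^2,b^2\rangle$ and $Z=\langle a^4,b^2\rangle$. The subgroup $Z$ is central in $G$. The subgroup $N$ is central in $K$ and is inverted by every element outside $K$. Let $\alpha,\beta,\gamma\colon G\to\mathbb F$ be dual to the basis $a,b,c$ of $G/N\cong\mathbb F^3$, and set
$$\delta(g,h)=\alpha(g)\beta(h)+\alpha(h)\beta(g).$$

The squares of elements of $G$ are as follows. Where two values are listed, each is taken on half of the coset.

| coset | $N$ | $bN$ | $aN,\ abN$ | $cN,\ bcN$ | $acN$ | $abcN$ |
|---|---|---|---|---|---|---|
| square | $1,\ a^4$ | $b^2,\ a^4b^2$ | in $N\setminus Z$ | $a^4$ | $a^4b^2$ | $b^2$ |

In particular $G$ has exponent 8. Write $\overline G=G/\langle a^4\rangle$.

**Lemma 2.1.**

1. *Every $g\notin Z$ is conjugate to $a^4g$.*
2. *Exactly two irreducible characters $\chi_\pm$ of $G$ do not factor through $\overline G$. They have degree 4, vanish outside $Z$, satisfy $\chi_\pm(b^2)=\pm4$, and are quaternionic.*
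3. *If $hgh^{-1}=g$, then $\delta(g,h)=0$.*
4. *If $hgh^{-1}=g^{-1}$, then $\delta(g,h)=\alpha(g)$.*

*Proof.* For $g,h\in K$ we have $[g,h]=a^{4\delta(g,h)}$.

(1) Conjugate by $a^2$ if $g\notin K$, by $a$ or $b$ if $g\in K\setminus N$, and by $c$ if $g\in N\setminus Z$.

(2) If $a^4$ acts as $-1$, the character vanishes outside $Z$ by (1). Its degree is then $\sqrt{|G:Z|}=4$. The squares of the degrees of these characters sum to 32, so there are two of them, and they are distinguished by their values on $b^2$. By the table, their Frobenius–Schur indicators are
$$\tfrac4{64}(4-20\pm12\mp12)=-1 .$$

(3) and (4). Write $(x,y,z)$ and $(x',y',z')$ for the values of $(\alpha,\beta,\gamma)$ on $g$ and $h$. The image of $N$ in $\overline G$ is central and elementary abelian, with basis $a^2b^2,\ b^2$. In this basis,
$$g^2=(x+xz,\ x+y+yz),\qquad [g,h]=(xz'+x'z,\ yz'+y'z)\qquad\text{in }\overline G.$$

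Suppose that $g$ and $h$ commute. If $z=1$, then $x'=xz'$ and $y'=yz'$, so $\delta(g,h)=0$. The case $z'=1$ is symmetric. If $z=z'=0$, use the commutator formula in $K$. This proves (3).

Suppose that $h$ inverts $g$, so that the two displayed vectors agree.

* If $z=1$, then $x'=xz'$ and $y'=x+yz'$. Hence $\delta(g,h)=x$.
* If $z=0$ and $x=1$, then $z'=1$ and $1+y=y$, which is impossible.
* If $z=x=0$, then $g\in\langle a^2,b\rangle$ is inverted by $c$. So $c^{-1}h$ commutes with $g$, and (3) gives $\delta(g,h)=\delta(g,c)=0$. ∎

A pair $(g,h)$ in a group $H$ with $hgh^{-1}=g^{-1}$ defines a map from the Klein bottle to $BH$. Let $k(g,h)\in H_2(H;\mathbb F)$ be the image of the fundamental class. The cohomology ring of the Klein bottle gives, for $\varphi,\varphi'\in H^1(H;\mathbb F)$,
$$\langle\varphi\varphi',k(g,h)\rangle=\varphi(g)\varphi'(g)+\varphi(g)\varphi'(h)+\varphi(h)\varphi'(g).\tag{2.1}$$

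Conjugation by $a^2$ multiplies each element outside $K$ by $a^4$. Conjugation by $b$ multiplies $ac$ and $abc$ by $a^4b^2$. So $h_i$ inverts $g_i$ in each row below. The last four columns give the values of cohomology classes on $k_i=k(g_i,h_i)$.

| $i$ | $g_i$ | $h_i$ | $g_i^2$ | $h_i^2$ | $\alpha^2$ | $\beta^2$ | $\gamma^2$ | $\alpha\beta$ |
|---|---|---|---|---|---|---|---|---|
| 1 | $c$ | $a^2$ | $a^4$ | $a^4$ | 0 | 0 | 1 | 0 |
| 2 | $bc$ | $a^2$ | $a^4$ | $a^4$ | 0 | 1 | 1 | 0 |
| 3 | $ac$ | $b$ | $a^4b^2$ | $b^2$ | 1 | 0 | 1 | 1 |
| 4 | $abc$ | $a^2b$ | $b^2$ | $a^4b^2$ | 1 | 1 | 1 | 0 |

Let $P=\langle g,h\mid g^4=h^4=1,\ hgh^{-1}=g^{-1}\rangle$ and $k_P=k(g,h)\in H_2(P;\mathbb F)$. Each row defines a homomorphism $f_i\colon P\to G$ with $f_{i*}k_P=k_i$.

**Lemma 2.2.** *The classes $k_1,\dots,k_4$ form a basis of $H_2(G;\mathbb F)$. Each composite $P\xrightarrow{f_i}G\to\overline G$ factors through the quaternion group $Q_8$.*

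*Proof.* The table shows that the classes are independent. Since $G$ has a presentation with four relators, $\dim H_2(G;\mathbb F)\le4$. Finally, $g_i^2=h_i^2$ in $\overline G$, and $P/\langle g^2h^2\rangle=Q_8$. ∎

## 3. Proof of Theorem B

### 3.1. Results used

Let $H$ be a finite 2-group, and let $\mathbb Z_2$ denote the 2-adic integers. Group rings carry the involution $g\mapsto g^{-1}$, and $\widehat H^*$ is Tate cohomology with respect to this involution. Put
$$\mathrm{Wh}(\mathbb Z_2H)=K_1(\mathbb Z_2H)/\pm H^{ab},\qquad \mathrm{Wh}'(\mathbb Z_2H)=\mathrm{Wh}(\mathbb Z_2H)/SK_1(\mathbb Z_2H).$$
We write $L'$ for $L$-groups with torsions allowed in $SK_1$, and $\kappa'$ for the image of $\kappa^s$ in $L'_0$. The map $\kappa^h$ factors through $\kappa'$.

There is an exact sequence
$$L_1^s(\mathbb Z_2H)\xrightarrow{\ \psi\ }R^s(H)\xrightarrow{\ \partial\ }L_0^s(\mathbb ZH)\longrightarrow L_0^s(\mathbb Z_2H),$$
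where $R^s(H)=L_1^s(\mathbb ZH\to\mathbb Z_2H)$ is the relative group. It maps to the analogous sequence for $L'$, whose relative term we call $R'(H)$. Both sequences are natural for homomorphisms of group rings that send group elements to group elements up to sign. See [Wa] and [HT] for this framework.

We use four known facts.

**(L1)** [Wa, §1.2]. Reduction gives $L_n^h(\mathbb Z_2H)\cong L_n(\mathbb F)$. This group is zero for odd $n$, and for $n=2$ it is generated by the image of $L_2^s(\mathbb Z)$. The Rothenberg sequences therefore give natural isomorphisms
$$L_1^s(\mathbb Z_2H)\cong\widehat H^0(\mathrm{Wh}(\mathbb Z_2H)),\qquad L_1'(\mathbb Z_2H)\cong\widehat H^0(\mathrm{Wh}'(\mathbb Z_2H)),$$
and an exact sequence $\widehat H^1(\mathrm{Wh}(\mathbb Z_2H))\to L_0^s(\mathbb Z_2H)\to L_0(\mathbb F)$. We accordingly apply $\psi$ to involution-invariant elements of $\mathrm{Wh}$ or $\mathrm{Wh}'$. The image of $\psi$ is annihilated by 2.

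**(L2)** [Wa, §5.2, in particular 5.2.2]. By excision, $R'(H)$ is a direct sum indexed by the simple factors of $\mathbb QH$, compatibly with projections onto factors. The torsion subgroup of a summand is $\mathbb Z/2$ if the factor is orthogonal, that is, has Frobenius–Schur indicator $+1$. The other summands are torsion-free.

**(L3)** [Ol, Theorems 6.6 and 7.3, Corollary 7.2]. Let $\mathcal C(H)$ be the free $\mathbb Z_2$-module on the conjugacy classes of $H$, and let $\Phi[g]=[g^2]$. The integral logarithm $\Gamma=(1-\frac12\Phi)\circ\log$ gives an exact sequence
$$1\to \mathrm{Wh}'(\mathbb Z_2H)\xrightarrow{\ \Gamma\ }\mathcal C(H)\xrightarrow{\ \omega\ }\{\pm1\}\times H^{ab}\to1,\qquad\omega[g]=(-1,g).$$
It is natural in $H$ and compatible with the involutions. If $H$ has an abelian normal subgroup with cyclic quotient, then $SK_1(\mathbb Z_2H)=0$.

**(L4)** We have $\kappa'(Q_8)=0$, because $L_0'(\mathbb ZQ_8)$ is torsion-free [Wa, §5.2]. The kernel of $\kappa^h(C_2\times C_4)$ is the image of $H_2(C_2\times C_2;\mathbb F)$. This is the Morgan–Pardon example, in the form due to Taylor and Williams; see [HU, Theorem A].

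An element or conjugacy class is *real* if it is conjugate to its inverse. The invariants of the involution on $\mathcal C(H)$ are spanned by the real classes and the sums $[g]+[g^{-1}]$.

### 3.2. Functions on characters

For the trivial group, $\frac14\log$ identifies $\mathrm{Wh}(\mathbb Z_2)=\mathbb Z_2^\times/\pm1$ with $\mathbb Z_2$, so $L_1^s(\mathbb Z_2)\cong\mathbb F$. Since $L_1(\mathbb Z)=0$ and $L_0(\mathbb Z)\cong\mathbb Z$, the map $\psi$ identifies $\mathbb F$ with the torsion subgroup of $R^s(1)=R'(1)$.

For $\varphi\in\mathrm{Hom}(H,\mathbb F)$, let $L_\varphi=(-1)^\varphi$ be the corresponding character. We extend it linearly to the group ring and to $\mathcal C(H)$. Thus $\varepsilon=L_0$ is the augmentation. A torsion element $\xi$ of $R^s(H)$ or $R'(H)$ defines a function
$$F_\xi\colon \mathrm{Hom}(H,\mathbb F)\to\mathbb F,\qquad F_\xi(\varphi)=(L_\varphi)_*\xi .$$
This function is additive in $\xi$, and $F_{f_*\xi}(\varphi)=F_\xi(\varphi\circ f)$ for a group homomorphism $f$.

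Since $L_\varphi\circ\Phi=\varepsilon$, we have $L_\varphi(\Gamma u)=\log L_\varphi(u)-\frac12\log\varepsilon(u)$. In particular $\varepsilon(\Gamma u)=\frac12\log\varepsilon(u)$. Hence, for invariant $u$,
$$F_{\psi(u)}(\varphi)=\tfrac14\big(L_\varphi(\Gamma u)+\varepsilon(\Gamma u)\big)\bmod2.\tag{3.1}$$

**Lemma 3.1.** *There is a torsion element $\xi_P\in R^s(P)$ with $\partial\xi_P=\kappa^s(k_P)$. The four values of $F_{\xi_P}$ sum to $1$.*

*Proof.* By (L3), $\mathrm{Wh}(\mathbb Z_2P)=\mathrm{Wh}'(\mathbb Z_2P)$. The permutation module $\mathcal C(P)$ has $\widehat H^1=0$. The involution inverts $\{\pm1\}\times P^{ab}$, so $\widehat H^0$ of this group is its 2-torsion subgroup. That subgroup is generated by the images under $\omega$ of the real classes $[1]$, $[g]$ and $[h^2]$. Thus $\widehat H^1(\mathrm{Wh}(\mathbb Z_2P))=0$.

By naturality for $P\to1$, the element $\kappa^s(k_P)$ vanishes in $L_0(\mathbb F)$. By (L1) it vanishes in $L_0^s(\mathbb Z_2P)$, so it has a lift $\xi_P$. The lift is torsion because $2\xi_P\in\operatorname{im}\psi$.

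Let $A=P^{ab}\cong C_2\times C_4$, and let $\xi_A\in R'(A)$ and $k_A\in H_2(A;\mathbb F)$ be the images of $\xi_P$ and $k_P$. Let $g^*,h^*\in H^1(A;\mathbb F)$ be dual to $g,h$. The class $g^*h^*$ is nonzero on $k_A$ by (2.1), and it restricts to zero on $\langle g,h^2\rangle\cong C_2\times C_2$. By (L4), $\kappa'(k_A)\neq0$. Hence $\xi_A\notin\operatorname{im}\psi$.

The only orthogonal factors of $\mathbb QA$ are those of the four characters $L_\varphi$. By (L2), a torsion element of $R'(A)$ is therefore determined by its function. The invariant elements $2[1]$ and $2[1]-[x]-[x^{-1}]$, for $x\in A$, lie in $\ker\omega$. By (3.1), they give the constant function $1$ and the linear functions $\varphi\mapsto\varphi(x)$. So every affine function comes from $\operatorname{im}\psi$, and $F_{\xi_A}=F_{\xi_P}$ is not affine. A function $\mathbb F^2\to\mathbb F$ is affine exactly when its values sum to zero. ∎

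Put $\xi_i=f_{i*}\xi_P\in R^s(G)$. These are torsion elements with $\partial\xi_i=\kappa^s(k_i)$.

### 3.3. The map $\kappa^h(G)$ is zero

Every real element of $\overline G$ lifts to a real element of $G$. Indeed, suppose $g^{-1}$ is conjugate to $g$ or to $a^4g$. If $g\notin Z$, then $g$ is real by Lemma 2.1(1). If $g\in Z$, then $g^2=1$.

So every invariant element of $\mathcal C(\overline G)$ lifts to an invariant element of $\mathcal C(G)$. Since $G^{ab}=\overline G^{ab}$, any lift of an element of $\ker\omega$ lies in $\ker\omega$. By (L1) and (L3), the map
$$L_1'(\mathbb Z_2G)\to L_1'(\mathbb Z_2\overline G)$$
is surjective. Moreover, $R'(G)\to R'(\overline G)$ is injective on torsion subgroups, by (L2) and Lemma 2.1(2).

Let $\xi_i'\in R'(G)$ be the image of $\xi_i$. By Lemma 2.2 and (L4), $\kappa'(k_i)$ maps to zero in $L_0'(\mathbb Z\overline G)$. Hence the image of $\xi_i'$ in $R'(\overline G)$ equals $\psi(u_0)$ for some $u_0\in L_1'(\mathbb Z_2\overline G)$.

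Lift $u_0$ to $u\in L_1'(\mathbb Z_2G)$. Then $\xi_i'-\psi(u)$ is torsion and maps to zero in $R'(\overline G)$, so it is zero. Therefore $\kappa'(k_i)=\partial\psi(u)=0$. Since the $k_i$ form a basis, $\kappa'(G)=0$, and so $\kappa^h(G)=0$.

### 3.4. The map $\kappa^s(G)$ is not zero

The next lemma requires invariance in $\mathrm{Wh}$ and is false for $\mathrm{Wh}'$. Its proof is modelled on Oliver's use of central extensions to study $SK_1$ [Ol, Chapter 7].

**Lemma 3.2.** *Let $u\in\mathrm{Wh}(\mathbb Z_2G)$ be invariant under the involution, and write $\Gamma u=\sum_C n_C\,C$. Then*
$$\sum_{C:\ \alpha(C)=1,\ \beta(C)=0}n_C\equiv0\pmod 2 .$$

*Proof.* View the dihedral group of order 8 as the central extension of $\mathbb F^2$ by $\langle\zeta\rangle\cong C_2$ with squaring map $(x,y)\mapsto\zeta^{xy}$. Let $\widetilde G\to G$ be its pullback along $(\alpha,\beta)$. For lifts $\tilde g,\tilde h$ of $g,h\in G$, parts (3) and (4) of Lemma 2.1 give
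$$\begin{aligned}
hgh^{-1}=g&\ \Longrightarrow\ \tilde h\tilde g\tilde h^{-1}=\zeta^{\delta(g,h)}\tilde g=\tilde g,\\
hgh^{-1}=g^{-1}&\ \Longrightarrow\ \tilde h\tilde g\tilde h^{-1}=\zeta^{\delta(g,h)+\alpha(g)\beta(g)}\tilde g^{-1}=\zeta^{\alpha(g)(1+\beta(g))}\tilde g^{-1}.
\end{aligned}$$
By the first line, each class $C$ of $G$ has two distinct classes $D$ and $\zeta D$ above it. Call $C$ *marked* if $\alpha(C)=1$ and $\beta(C)=0$. By the second line, if $C$ is real, then $D^{-1}=\zeta D$ when $C$ is marked and $D^{-1}=D$ otherwise.

The kernel of $\mathbb Z_2\widetilde G\to\mathbb Z_2G$ is generated by $1-\zeta$ and lies in the Jacobson radical. So $u$ lifts to some $v\in\mathrm{Wh}(\mathbb Z_2\widetilde G)$, and $v\bar v^{-1}$ is represented by a unit $1+(1-\zeta)x$. We have
$$\log\big(1+(1-\zeta)x\big)=(1-\zeta)x',\qquad x'=x-x^2+\sum_{j\ge3}\frac{(-2)^{j-1}}{j}x^j .$$
The element $x'$ is integral and $\varepsilon(x')$ is even. Since $\Phi$ annihilates multiples of $1-\zeta$, it follows that
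$$\Gamma v-\overline{\Gamma v}=(1-\zeta)x'\qquad\text{in }\mathcal C(\widetilde G).\tag{3.2}$$

Choose one class $D_C$ above each $C$, with $D_{C^{-1}}=D_C^{-1}$ whenever $C$ is not real. Sum the coefficients of all the $D_C$ in (3.2), modulo 2. The right side gives $\varepsilon(x')\equiv0$.

Write $\Gamma v=\sum m_DD$. The left side gives $\sum_C(m_{D_C}-m_{D_C^{-1}})$. Here the non-real classes cancel in pairs, and the real unmarked classes contribute zero. A real marked class contributes $m_{D_C}-m_{\zeta D_C}\equiv n_C$. So the sum of $n_C$ over the real marked classes is even.

Finally, the non-real marked classes come in inverse pairs, and $n_C=n_{C^{-1}}$. ∎

For a torsion element $\xi\in R^s(G)$, define
$$\theta(\xi)=F_\xi(0)+F_\xi(\alpha)+F_\xi(\beta)+F_\xi(\alpha+\beta)\in\mathbb F .$$
By (3.1),
$$\theta(\psi(u))=\tfrac14\,(L_0-L_\alpha+L_\beta-L_{\alpha+\beta})(\Gamma u)\bmod 2.$$
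The virtual character in this formula is $(1-L_\alpha)(1+L_\beta)$. It equals 4 on marked classes and 0 on all others. Lemma 3.2 therefore says that $\theta$ vanishes on $\psi(L_1^s(\mathbb Z_2G))$.

Next, the linear map $f_i^*\colon\langle\alpha,\beta\rangle\to\mathrm{Hom}(P,\mathbb F)$ has determinant $\delta(g_i,h_i)$. If it is bijective, then $\theta(\xi_i)=1$ by Lemma 3.1. Otherwise all its fibres have even size, and $\theta(\xi_i)=0$. By Lemma 2.1(4) and (2.1),
$$\theta(\xi_i)=\delta(g_i,h_i)=\alpha(g_i)=\langle\alpha^2,k_i\rangle .$$

Now let $x\in\ker\kappa^s(G)$, and write $x=\sum_{i\in I}k_i$. Then $\sum_{i\in I}\xi_i$ lies in $\ker\partial=\operatorname{im}\psi$, so
$$\langle\alpha^2,x\rangle=\theta\Big(\sum_{i\in I}\xi_i\Big)=0 .$$
Since $\langle\alpha^2,k_3\rangle=1$, we get $\alpha^2\neq0$ and $\kappa^s(k_3)\neq0$. This completes the proof of Theorem B. ∎

## 4. From homology classes to manifolds

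### 4.1. Stable classification

Let $\pi$ be finitely presented, let $\gamma\in H^1(\pi;\mathbb F)$, and put $w=\gamma^2$. We write $\ker w\subseteq H_2(\pi;\mathbb F)$ for the kernel of evaluation by $w$. Let $\Omega_4(\pi,w)$ be the smooth bordism group of the normal 1-type determined by $(\pi,w)$.

The character $L_\gamma$ defines a complex line bundle over $B\pi$ with $w_2=w$. Let $T$ be its Thom spectrum, desuspended twice so that the Thom class has degree zero. Then $\Omega_4(\pi,w)=M\mathrm{Spin}_4(T)$. We identify the homology of $T$ with that of $\pi$ by the Thom isomorphism. The Atiyah–Hirzebruch spectral sequence of $T$ is then the James spectral sequence of [Te], with $E^2_{p,q}=H_p(\pi;\Omega_q^{\mathrm{Spin}})$.

The resulting filtration of $\Omega_4(\pi,w)$ begins with $F_{0,4}\subseteq F_{2,2}$. The signature is injective on $F_{0,4}$, and there is a natural surjection
$$\rho_w\colon H_2(\pi;\mathbb F)\to E^\infty_{2,2}=F_{2,2}/F_{0,4}.$$
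If a normal 1-smoothing of a manifold $M$ represents a class in $F_{2,2}$, its image in $E_{2,2}^\infty$ is denoted $\operatorname{ter}(M)$. We use two results.

**(B1)** [Te, Corollary 3.1.2]; see also [KNV, §2.1]. Changing the normal 1-smoothing preserves membership of $F_{2,2}$, and changes $\operatorname{ter}(M)$ by an automorphism of $\pi$ that fixes $w$.

**(B2)** [KNV, Theorem A]. Let $M,M'$ be smooth 4-manifolds of this normal 1-type, with signature zero and with classes in $F_{2,2}$. They are stably homotopy equivalent, preserving orientation, if and only if
$$\operatorname{ter}(M)-\operatorname{ter}(M')\in\rho_w(\ker\kappa^h\cap\ker w)$$
for some normal 1-smoothings. The same holds for stable simple homotopy equivalence, with $\kappa^s$ in place of $\kappa^h$.

Let $Y=S^1\cup_2e^2$ be the Moore spectrum, and let $\eta$ be the stable Hopf map. Choose $\tilde\eta\in\pi_3(Y)$ that projects to $\eta$ on the top cell.

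**Lemma 4.1.** *For each $z\in\ker w$ there is a map of spectra $m\colon Y\to T$ that sends the generator of $H_2(Y;\mathbb F)$ to $z$. The image of $\eta\cdot m_*\tilde\eta\in\pi_4(T)$ in $\Omega_4(\pi,w)$ has signature zero, lies in $F_{2,2}$, and represents $\rho_w(z)$.*

*Proof.* By duality, $[Y,T]=\pi_2(T\wedge S/2)$. In the Atiyah–Hirzebruch spectral sequence for this group, the only possible differential on $H_2(T;\mathbb F)$ has target $H_0(T;\pi_1(S/2))=\mathbb F$ and is dual to $\mathrm{Sq}^2$. On the Thom class, $\mathrm{Sq}^2$ is multiplication by $w$. So the differential sends $z$ to $\langle w,z\rangle=0$, and $m$ exists.

The element $\eta\tilde\eta$ projects to $\eta^2$ on the top cell, and $\eta^2$ generates $\Omega_2^{\mathrm{Spin}}$. By naturality, $\eta\cdot m_*\tilde\eta$ lies in $F_{2,2}$ and represents $\rho_w(z)$. It is annihilated by 2, so its signature is zero. ∎

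By surgery below the middle dimension, this class is represented by a normal 1-smoothing of a smooth manifold $M_z$ with fundamental group $\pi$. Put
$$S_w=(\ker\kappa^s\cap\ker w)+(\ker\rho_w\cap\ker w).$$
This subgroup is invariant under automorphisms of $\pi$ that fix $w$. The following is a version of the criterion in [KN, §2.3].

**Lemma 4.2.** *Let $z,z'\in\ker w$.*

1. *If $z-z'\in\ker\kappa^h$, then $M_z$ and $M_{z'}$ are stably homotopy equivalent.*
2. *If $M_z$ and $M_{z'}$ are stably simple homotopy equivalent, then $z-\phi_*z'\in S_w$ for some $\phi\in\mathrm{Aut}(\pi)$.*

*Proof.* Part (1) follows from (B2). For (2), note that reversing orientation negates the bordism class and so does not change $\operatorname{ter}$. For either orientation, (B1) and (B2) give automorphisms $\phi_1,\phi_2$ fixing $w$ and an element $x\in\ker\kappa^s\cap\ker w$ with
$$\rho_w(\phi_{1*}z-\phi_{2*}z'-x)=0.$$
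Thus $\phi_{1*}z-\phi_{2*}z'\in S_w$. Now apply $\phi_1^{-1}$. ∎

### 4.2. A representation-theoretic criterion

**Proposition 4.3.** *Let $\pi$ be finite, let $\alpha,\gamma\in H^1(\pi;\mathbb F)$, and put $w=\gamma^2$. Suppose that*
$$(1-L_\alpha)(1+L_\gamma)=V\cdot W\tag{4.1}$$
*in the complex representation ring, where $V$ and $W$ have virtual dimension zero and trivial determinant. Then $\alpha^2$ vanishes on $\ker\rho_w\cap\ker w$.*

*Proof.* Replace $B\pi$ by a finite 6-skeleton $B$, and $T$ by the Thom spectrum over $B$. This does not change $\Omega_4(\pi,w)$ or $\rho_w$. The rational cohomology of $T$ is concentrated in degrees 0 and 6, so $K^{-1}(T;\mathbb Q)=0$.

*Step 1: a class in $K$-theory.* Since $BSU$ is 3-connected, $V$ and $W$ have skeletal filtration at least 4 in $K^0(B)$. Their product has filtration at least 8, and so it is zero.

The $K$-theory Thom class of a line bundle $L$ is multiplied by $-L^{\pm1}$ under complex conjugation. This follows from the universal case, where it is the identity $1-L^{-1}=-L^{-1}(1-L)$. Conjugation also changes the sign of the Bott class. Since $L_\gamma^2=1$, the Thom class $U\in K^0(T)$ therefore satisfies $\overline U=L_\gamma U$.

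Put $e=(1-L_\alpha)U\in K^0(T)$. By (4.1),
$$e+\bar e=(1-L_\alpha)(1+L_\gamma)U=0 .$$
The class $e$ has zero Chern character, so it is the Bockstein of a class $\hat e\in K^{-1}(T;\mathbb Q/\mathbb Z)$. The Bockstein is injective because $K^{-1}(T;\mathbb Q)=0$. Hence $\hat e+\bar{\hat e}=0$.

Consider the Kronecker pairing
$$K_3(T)\times K^{-1}(T;\mathbb Q/\mathbb Z)\to K_4(\mathrm{pt};\mathbb Q/\mathbb Z)=\mathbb Q/\mathbb Z .$$
It commutes with conjugation, and conjugation acts trivially on $K_4(\mathrm{pt})$. Consequently
$$\langle y+\bar y,\hat e\rangle=\langle y,\hat e+\bar{\hat e}\rangle=0\qquad\text{for all }y\in K_3(T).\tag{4.2}$$

*Step 2: a nonzero value.* Let $z\in\ker w$ satisfy $\langle\alpha^2,z\rangle=1$, and choose $m\colon Y\to T$ as in Lemma 4.1. We regard $\tilde\eta$ also as an element of $KO_3(Y)$. We use the Bott exact sequence
$$KO_{n-1}\xrightarrow{\ \eta\ }KO_n\xrightarrow{\ \mathbf c\ }K_n\cong K_{n-2}\xrightarrow{\ \mathbf r\ }KO_{n-2}\xrightarrow{\ \eta\ }KO_{n-1},$$
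in which $\mathbf c$ is complexification, $\mathbf r$ is realification, and $\mathbf{cr}(y)=y+\bar y$.

The group $KO_1(Y)=\mathbb Z/2$ is generated by the bottom cell. Multiplication by $\eta$ is injective on it, since $\eta\in KO_1(\mathrm{pt})$ is not divisible by 2. So $\mathbf c\colon KO_3(Y)\to K_3(Y)=\mathbb Z/2$ is onto. The group $KO_3(Y)$ is generated by $\tilde\eta$ together with $\eta^2$ on the bottom cell, and $\mathbf c$ kills the latter. Thus $\mathbf c\tilde\eta\ne0$.

The class $e$ has filtration at least 2, and its leading term is $\pm c_1(L_\alpha)$ times the Thom class. Since $c_1(L_\alpha)\equiv\alpha^2\bmod2$ and $\langle\alpha^2,z\rangle=1$, the class $m^*e$ is nonzero in $K^0(Y)\cong H^2(Y;\mathbb Z)=\mathbb Z/2$. Hence $m^*\hat e\neq0$. By the universal coefficient theorem, the Kronecker pairing for $Y$ is perfect. Therefore
$$\langle\mathbf c(m_*\tilde\eta),\hat e\rangle=\langle\mathbf c\tilde\eta,m^*\hat e\rangle=\tfrac12 .\tag{4.3}$$

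*Step 3: conclusion.* Suppose that $\rho_w(z)=0$. Then the bordism class of $\eta\cdot m_*\tilde\eta$ lies in $F_{0,4}$ and has signature zero, so it vanishes. Applying the Atiyah–Bott–Shapiro map $M\mathrm{Spin}\to KO$ gives $\eta\cdot m_*\tilde\eta=0$ in $KO_4(T)$.

By the Bott sequence, $m_*\tilde\eta=\mathbf r(y)$ for some $y\in K_3(T)$. Then $\mathbf c(m_*\tilde\eta)=y+\bar y$, and (4.2) contradicts (4.3). So $\rho_w(z)\neq0$. ∎

For Theorem C we need one more group. Write $C_4=\langle i\rangle$, and let
$$\Lambda=(G\times C_4)/\langle (b^2,1),(a^4,i^2)\rangle .$$
This group has order 64 and exponent 8. The homomorphisms $\alpha$ and $\gamma$ are defined on $\Lambda$ by letting them vanish on $i$. The element $\iota=ci$ has order two, and $\alpha(\iota)=0$, $\gamma(\iota)=1$.

**Lemma 4.4.** *The classes $\alpha,\gamma$ satisfy the hypothesis of Proposition 4.3 on both $G$ and $\Lambda$.*

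*Proof.* The quotient $G/\langle a^4,b\rangle$ is dihedral of order 8, with rotation $a$ and reflection $c$. Let $D$ be its two-dimensional irreducible representation, so that $\det D=L_\gamma$. Then $V=1+L_\gamma-D$ has dimension zero and trivial determinant.

On the dihedral quotient, the character of $V$ is 2 at $a^{\pm1}$, is 4 at $a^2$, and is 0 elsewhere. Comparing characters gives
$$(1-L_\alpha)(1+L_\gamma)=V(4-V).$$
On $G$, the character of $V$ vanishes on $Z$, while $\chi_+$ vanishes outside $Z$. So $V\chi_+=0$. Also $\chi_+$ has trivial determinant, because it is quaternionic. Thus $W=4-V-\chi_+$ is as required.

For $\Lambda$, let $i$ act trivially on $D$ and by the scalar $\sqrt{-1}$ on the representation $\chi_+$. Both representations then descend to $\Lambda$. The scalar has determinant 1 in dimension four, and the same character identities hold. ∎

## 5. Proofs of Theorems A and C

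Let $z_G=k_1+k_3\in H_2(G;\mathbb F)$. By the second table of Section 2 and Theorem B,
$$\langle\alpha^2,z_G\rangle=1,\qquad\langle\gamma^2,z_G\rangle=0,\qquad\kappa^h(z_G)=0.\tag{5.1}$$

### Proof of Theorem A

Let $f\colon G\to\pi$ and $p\colon\pi\to G$ satisfy $p\circ f=\mathrm{id}$. This includes the case $\pi=G$. Put $w=p^*\gamma^2$, $\lambda=p^*\alpha^2$ and $z=f_*z_G$.

By (5.1), $z\in\ker w\cap\ker\kappa^h$. By Lemma 4.2(1), there are stabilisations $M$ of $M_z$ and $M'$ of $M_0$ that are homotopy equivalent.

By naturality under $p$, Theorem B shows that $\lambda$ vanishes on $\ker\kappa^s(\pi)$. Likewise, Proposition 4.3 and Lemma 4.4 show that $\lambda$ vanishes on $\ker\rho_w\cap\ker w$. So $\lambda$ vanishes on $S_w$, whereas $\langle\lambda,z\rangle=1$. By Lemma 4.2(2), $M$ and $M'$ are not stably simple homotopy equivalent. ∎

### Proof of Theorem C

Define
$$\Delta=\big\{(x_1,\dots,x_k;y_1,\dots,y_k)\in G^k\times\Lambda^k:\ \alpha(x_j)=\alpha(y_j)\text{ for all }j,\ \ \gamma(y_1)=\dots=\gamma(y_k)\big\}.$$
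There are $2k-1$ independent conditions, so $|\Delta|=2^{10k+1}$. The exponent of $\Delta$ divides 8. Define homomorphisms $\alpha_j,\gamma\colon\Delta\to\mathbb F$ by $\alpha_j=\alpha(x_j)=\alpha(y_j)$ and $\gamma=\gamma(y_1)$.

Define a homomorphism $s_j\colon G\to\Delta$ by sending $g$ to the element with
$$x_j=g,\quad y_j=[g],\qquad x_l=1,\quad y_l=\iota^{\gamma(g)}\quad(l\ne j).$$
Then $s_j^*\gamma=\gamma$ and $s_j^*\alpha_j=\alpha$, while $s_j^*\alpha_l=0$ for $l\ne j$. In particular the $\alpha_j$ are linearly independent.

We now form a group $\pi=A\rtimes\Delta$ such that every automorphism of $\pi$ fixes the pullback of every $\alpha_j$. We give two choices of $A$, one for each assertion of the theorem.

*First choice.* Let $A=(\mathbb Z/3)^k\oplus(\mathbb Z/5)^k$. Let $\Delta$ act on the $j$th copy of $\mathbb Z/3$ by $(-1)^{\alpha_j}$, and on the $j$th copy of $\mathbb Z/5$ by $(-1)^{\alpha_1+\dots+\alpha_j}$.

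An automorphism of $\pi$ preserves the normal Sylow 3- and 5-subgroups, and so permutes the characters occurring in each. Thus it permutes the $\alpha_j$ and also permutes their partial sums. By linear independence it preserves the number of terms in a sum. It therefore fixes each partial sum, and hence each $\alpha_j$. Here
$$|\pi|=15^k\,2^{10k+1}<2^{14k+1}=2n^{14}.$$

*Second choice.* Let $A=\bigoplus_{j=1}^k\mathbb Z/2^{2j+3}$, with $\Delta$ acting on the $j$th summand by $(-1)^{\alpha_j}$.

For $v\in A$ and $d\in\Delta$ we have $(v,d)^8=4(v+dv)\in8A$. So for $r\ge3$ the $2^r$th powers in $\pi$ form the subgroup $2^rA$. Let $A_j$ be the subgroup of $2^{2j+1}A$ annihilated by 4. Then $A_j\cong\bigoplus_{l\ge j}\mathbb Z/4$ is characteristic in $\pi$, and $\pi$ acts on $A_j/A_{j+1}\cong\mathbb Z/4$ by $(-1)^{\alpha_j}$. Hence every automorphism fixes $\alpha_j$. Here $|\pi|=2^{k^2+14k+1}$.

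With either choice, put $w=\gamma^2\in H^2(\pi;\mathbb F)$. For $I\subseteq\{1,\dots,k\}$, let
$$z_I=\sum_{j\in I}s_{j*}z_G\in H_2(\pi;\mathbb F).$$
By (5.1), $z_I\in\ker w\cap\ker\kappa^h$, and $\langle\alpha_j^2,z_I\rangle=1$ exactly when $j\in I$. By Lemma 4.2(1), we can stabilise the $2^k$ smooth manifolds $M_{z_I}$ so that they are all homotopy equivalent.

Projecting to the $j$th copy of $G$ and applying Theorem B shows that $\alpha_j^2$ vanishes on $\ker\kappa^s(\pi)$. Projecting to the $j$th copy of $\Lambda$ and applying Proposition 4.3 and Lemma 4.4 shows that it vanishes on $\ker\rho_w\cap\ker w$. So each $\alpha_j^2$ vanishes on $S_w$.

Suppose that $M_{z_I}$ and $M_{z_J}$ are stably simple homotopy equivalent. By Lemma 4.2(2), $z_I-\phi_*z_J\in S_w$ for some automorphism $\phi$. Since $\phi^*\alpha_j=\alpha_j$, we get $\langle\alpha_j^2,z_I\rangle=\langle\alpha_j^2,z_J\rangle$ for every $j$. Hence $I=J$. ∎
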